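\documentclass[11pt]{article}
\usepackage[margin=2.55cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Shorten}{\textnormal{\textsc{Shorten}}}
\newcommand{\Transfer}{\textnormal{\textsc{Transfer}}}
\newcommand{\Finish}{\textnormal{\textsc{Finish}}}

\title{Envy-Free Cake Cutting for Four Agents with 78 Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of Robertson--Webb queries needed to divide a whole cake among four agents without envy. Aziz and Mackenzie showed that a bounded number suffices, and Amanatidis et al.\ lowered the count to $171$. The recent polynomial protocols for $n$ agents address the growth in $n$ and, as far as we know, leave this figure in place. We give a deterministic protocol that uses at most $78$ queries, of which at most $27$ are cut queries and at most $51$ are evaluation queries. It divides a piece into quarters at most four times, where the previous protocol does so up to eight times. The main step uses one bundle as a sink for surplus cake, so that two rounds already produce two dominations with a common endpoint.
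\end{abstract}

\section{Introduction}

In cake cutting, several agents share the interval $[0,1]$, and each has her own measure of what its parts are worth. A division is envy-free if nobody prefers another share to her own. A protocol must find such a division of the entire cake by asking the agents to cut and to evaluate intervals. Its cost is the number of questions asked in the worst case.

Cut-and-choose solves the problem for two agents with $2$ queries, and the Selfridge--Conway protocol solves it for three agents with $14$ (see \cite{RW98}). Four agents turned out to be much harder. The protocol of Brams and Taylor \cite{BT95} always terminates, but its cost is unbounded. The first bounded protocol, due to Aziz and Mackenzie \cite{AM16a}, takes almost $600$ queries. Amanatidis, Christodoulou, Fearnley, Markakis, Psomas and Vakaliou \cite{ACF18} reduced this to $61$ cut queries and $110$ evaluation queries. To our knowledge, their total of $171$ is the best bound known for four agents.

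\medskip
\noindent\emph{Contribution:}
We give a protocol for four agents with at most $27$ cut queries and $51$ evaluation queries, so both counts are more than halved. The model is that of \cite{ACF18}. In particular, every query concerns a single interval, even when the piece being divided is disconnected. Valuations may have ties and worthless intervals. We do not determine the optimal number of queries. The lower bound that we can prove is $12$ (Section~\ref{sec:lower}), and we have no reason to think that $78$ is tight.

\medskip
\noindent\emph{Further related work:}
For $n$ agents, the first bounded protocol \cite{AM16b} has a tower of exponentials as its query bound. Ye and Bai \cite{YB26} obtained $n^{O(1)}2^n$, and Psomas \cite{Pso26} gave an elementary protocol with $2^{O(n\log n)}$ queries. Randomized protocols with polynomial expected cost are due to Mackenzie and Suzuki \cite{MS26} and to Farhadi and Hajiaghayi \cite{FH26}. Aziz \cite{Aziz26} gave a deterministic protocol with $O(n^6\log n)$ queries. These results are asymptotic, and we do not improve on them for large $n$. The general lower bound is $\Omega(n^2)$ \cite{Pro09}. If shares must be connected, no finite protocol exists for three or more agents \cite{Str08}.

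\subsubsection*{An Overview of the Algorithm}

An agent \emph{dominates} another if she would not envy her even if the latter received all the unallocated cake. We aim for a \emph{star}: either one agent dominates two others, or two agents dominate the same agent.

\medskip
\noindent\emph{Phase One.}
Agent $1$ cuts the cake into quarters, and the others trim at most two of them. The quarter that loses more in agent $1$'s eyes becomes the \emph{short piece}. We do not yet decide who receives it.

\medskip
\noindent\emph{Phase Two.}
Agent $1$ cuts the trimmings into quarters. Once she has one of these, she would not mind if the holder of the short piece received the other three. That bundle can therefore serve as a sink. If two quarters need trimming again, we pour the surplus of one of them into the sink. The residue then lies in a single quarter, whose remainder goes to a second agent, and agent $1$ dominates both agents. This can fail when the other agents disagree strongly, but then their disagreement yields a different star.

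\medskip
\noindent\emph{Phase Three.}
From either kind of star, two more rounds of quartering and one cut-and-choose step complete the allocation.

\subsubsection*{Similarities and Differences with Earlier Protocols}

Quartering, trimming at the second rightmost mark, and measuring progress by dominations all come from \cite{AM16a,ACF18}. Phase One is essentially one run of their core protocol. The idea of aiming for an agent dominated by two others is from \cite{ACF18}, where this takes up to six core runs and a correction step. We reach a star in two rounds. Our final phase adapts the protocol of Ghalme, Huang, Machino and Rathi \cite{GHMR22} for four agents on a line, where only neighbours must not envy each other. We show that their two-round scheme gives full envy-freeness from either kind of star.

The main new ingredient is Phase Two. Adding cake to bundles and letting them change hands also occurs in the repair steps of \cite{YB26,Pso26,Aziz26}, which use many small additions; we need at most two. We repeatedly use pieces that can be assigned without envy whichever agent is left out, a property that Meunier and Su \cite{MS19} studied in the existential setting.

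\section{Preliminaries}\label{sec:prelim}

The agents are $1,2,3,4$. A \emph{piece} is a finite union of intervals in $[0,1]$, possibly empty. Agent $i$ has a nonnegative, additive, nonatomic valuation $v_i$ with $v_i([0,1])=1$. We ignore single points. An \emph{allocation} $X=(X_1,\dots,X_4)$ consists of disjoint pieces. Its \emph{residue} is $R=[0,1]\setminus\bigcup_iX_i$, and it is \emph{complete} if $R$ is empty.

\begin{definition}
An allocation $X$ is \emph{envy-free} if $v_i(X_i)\ge v_i(X_j)$ for all $i,j$. Agent $i$ \emph{dominates} agent $j\neq i$ if $v_i(X_i)\ge v_i(X_j)+v_i(R)$. There is an \emph{out-star} at agent $A$ if $A$ dominates two other agents, and an \emph{in-star} at $A$ if two other agents dominate $A$.
\end{definition}

\subsubsection*{The Robertson--Webb Model}

Valuations are accessed through two kinds of query \cite{RW98,WS07}. An \emph{evaluation query} returns $v_i([x,y])$. A \emph{cut query}, given $x$ and $r\le v_i([x,1])$, returns the smallest $y\ge x$ with $v_i([x,y])=r$. We call them \emph{evaluations} and \emph{cuts} for short.

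\subsubsection*{Conventions on Marks, Quarters, and Ties}

Agent $i$ \emph{knows} a point $p$ if her answers so far determine $v_i([0,p])$. She knows $0$ and $1$, and she can \emph{learn} any point with one evaluation. She knows a piece if she knows the endpoints of all its intervals.

For a piece $S$ and a point $p$, we call $S^{<p}=S\cap[0,p]$ a \emph{prefix} and $S^{>p}=S\cap[p,1]$ a \emph{suffix}. If $i$ knows $S$, then one cut finds a point at which the prefix, or the suffix, has any prescribed value in $[0,v_i(S)]$. Indeed, the known values tell us which interval of $S$ to cut. Such a point is a \emph{mark}, and $i$ knows her own marks. To \emph{mark $S$ at value $t$} is to mark a suffix of value $t$.

In the first two phases agent $1$ is the cutter and agents $2,3,4$ are the \emph{non-cutters}. To \emph{quarter} a piece known to everyone, agent $1$ divides it from left to right into four \emph{quarters} of equal value to her, and the non-cutters learn the three new points. This takes $3$ cuts and $9$ evaluations. Each non-cutter ranks the quarters by value, breaking ties by position, and the word \emph{favorite} refers to this ranking. There are three possible outcomes.
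\begin{itemize}[itemsep=1pt]
\item \emph{Type 0.} The non-cutters have different favorites.
\item \emph{Type 1.} Some quarter, the \emph{first contested} one, is the favorite of at least two non-cutters. Their three favorites among the remaining quarters are all different.
\item \emph{Type 2.} There is a first contested quarter, and among the remaining quarters a \emph{second contested} one is the favorite of at least two non-cutters. The other two quarters are \emph{spare}.
\end{itemize}

We use two ways of settling competition for a piece $S$ that the non-cutters know. Suppose first that they have targets $t_i\ge0$, and that $v_i(S)\ge t_i$ for at least two of them. In a \emph{median trim}, each non-cutter marks $S$ at value $t_i$ if she can. We call them \emph{low}, \emph{middle} and \emph{top} in the left-to-right order of their marks, with a missing mark counted first and ties broken arbitrarily. Let $S'$ be the suffix at the middle mark, which the other two learn. Then $v_i(S')$ is at most $t_i$ for the low agent, equal to $t_i$ for the middle agent, and at least $t_i$ for the top agent. This takes at most $3$ cuts and $2$ evaluations.

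If we do not need an indifferent agent, one mark can be saved.

\begin{lemma}[Auction]\label{lem:auction}
Let the non-cutters know $S$ and have real targets $t_i$. Suppose that at most one target is negative and that $t_i\le v_i(S)$ for some $i$. With at most $2$ cuts and $2$ evaluations we can find a prefix $S'$ of $S$, known to the non-cutters, and a \emph{winner} $w$ such that $v_w(S')\ge t_w$ and $v_j(S')\le t_j$ for both non-cutters $j\ne w$. The same holds with a suffix in place of a prefix.
\end{lemma}

\begin{proof}
If some target is negative, its owner wins with $S'=\emptyset$. Otherwise, agent $i$ marks a prefix of value $t_i$, and a second non-cutter does the same for her own target if she can. Let $S'$ be the shortest marked prefix. The two non-cutters who did not define it learn its endpoint. If the third non-cutter values $S'$ at least at her target, she wins. If not, the agent who defined $S'$ wins. Suffixes are symmetric.
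\end{proof}

\section{The Algorithm}\label{sec:algorithm}

\begin{theorem}\label{thm:main}
There is a deterministic protocol that finds a complete envy-free allocation for four agents with at most $27$ cut queries and $51$ evaluation queries.
\end{theorem}

We first describe what each phase delivers. The phases themselves are given in Sections~\ref{sec:shorten}--\ref{sec:finish}.

\paragraph*{Phase One.}
The \Shorten{} protocol prepares three allocations of the same pieces, one for each possible holder of the short piece. It may rename the non-cutters.

\begin{definition}[Base]\label{def:base}
A \emph{base} consists of a piece $T$ known to all agents, a \emph{short piece} $P'$, and for each $h\in\{2,3,4\}$ an allocation $Y^h$ with residue $T$ and $Y^h_h=P'$. It also specifies, for each non-cutter $i$, numbers $\mu_i$, $\delta_i\ge 0$ and $\beta_i=v_i(P')-\mu_i$. The following must hold for every $h$.
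\begin{enumerate}[label=(P\arabic*),itemsep=1pt]
\item Agent $1$ values $Y^h_1$ at $\frac14$ and every $Y^h_j$ at most at $\frac14$. Moreover, $v_1(P')\le\frac14-\frac12v_1(T)$.
\item For every non-cutter $i$ we have $v_i(Y^h_j)\le\mu_i$ for all $j\ne h$, and $v_i(Y^h_1)\le\mu_i-\delta_i$. If $i\ne h$, then also $v_i(Y^h_i)=\mu_i$, and $v_i(Y^h_j)\le\mu_i-\delta_i$ for all $j\notin\{i,h\}$.
\item $\beta_2\ge0$, $\ -\delta_3\le\beta_3\le0$, and $\beta_4\le0$.
\end{enumerate}
\end{definition}

Thus $\mu_i$ is what agent $i$ gets if she does not hold the short piece, and $\beta_i$ is her gain or loss from holding it. By (P2) and (P3), agents $2$ and $3$ like the short piece at least as much as agent $1$'s piece. Agent $4$ may not, and most of the work in Phase Two is due to her.

\paragraph*{Phase Two.}
The \Transfer{} protocol chooses $h$ and adds parts of $T$ to $Y^h$. Its goal is the following state.

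\begin{definition}[Ready allocation]
An envy-free allocation with residue $R$ is \emph{ready} if there is an agent $A$ such that the other three agents know $R$ and one of the following holds.
\begin{itemize}[itemsep=1pt]
\item There is an out-star at $A$, and $A$'s value for each gap between consecutive intervals of $R$ is known.
\item There is an in-star at $A$, and $A$ knows $R$.
\end{itemize}
\end{definition}

\paragraph*{Phase Three.}
The \Finish{} protocol allocates the entire residue of a ready allocation.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textsc{Main Protocol}
\begin{enumerate}[itemsep=0pt,topsep=3pt]
\item Run \Shorten{} on $[0,1]$ to obtain a base.
\item Run \Transfer{} on the base to obtain a ready allocation.
\item Run \Finish{} on the ready allocation.
\end{enumerate}
Stop as soon as a step returns a complete envy-free allocation.
\end{minipage}}
\end{center}

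\subsection{Proof of Correctness of the Main Protocol}

The next three theorems are proved in Sections~\ref{sec:shorten}, \ref{sec:transfer} and~\ref{sec:finish}, respectively.

\begin{theorem}\label{thm:shorten}
\Shorten{} returns a complete envy-free allocation or a base. It uses at most $9$ cuts and $15$ evaluations.
\end{theorem}

\begin{theorem}\label{thm:transfer}
Given a base, \Transfer{} returns a complete envy-free allocation or a ready allocation. It uses at most $9$ cuts and $17$ evaluations. When the star it returns is an in-star, it uses at most $14$ evaluations.
\end{theorem}

\begin{theorem}\label{thm:finish}
Given a ready allocation, \Finish{} returns a complete envy-free allocation. It uses at most $9$ cuts, and at most $19$ evaluations for an out-star or $22$ for an in-star.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By these theorems, the \textsc{Main Protocol} returns a complete envy-free allocation after at most $9+9+9=27$ cuts. The number of evaluations is at most $15+17+19=51$ if Phase Two returns an out-star, and at most $15+14+22=51$ if it returns an in-star. Stopping earlier costs less.
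\end{proof}

\section{The \Shorten{} Protocol}\label{sec:shorten}

Agent $1$ quarters the cake. We then proceed according to the type of the outcome.
\begin{description}[itemsep=2pt]
\item[Type 0.] The non-cutters take their favorites and agent $1$ takes the last quarter.
\item[Type 1.] Let $P$ be the contested quarter, and let $\mu_i$ be $i$'s value for her favorite among the other three. A median trim of $P$ with targets $\mu_i$ gives $P'$, and agent $1$ learns the new point. Put $T=P\setminus P'$ and $\delta_i=0$.
\item[Type 2.] Let $\sigma_i$ be $i$'s value for her better spare quarter. Perform a median trim of each contested quarter with targets $\sigma_i$, and let agent $1$ learn both new points. Name these quarters $P,Q$ and their trimmed versions $P',Q'$ so that $v_1(P\setminus P')\ge v_1(Q\setminus Q')$. Put
\[
T=(P\setminus P')\cup(Q\setminus Q'),\qquad \mu_i=\max\{\sigma_i,v_i(Q')\},\qquad \delta_i=\mu_i-\sigma_i.
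\]
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:shorten}]
In type 0 the allocation is complete and envy-free. In the other types, each contested quarter is worth at least the target to two non-cutters, so the median trims are defined.

In type 1, call the top, middle and low agents $2$, $3$ and $4$. Then $\beta_2\ge0=\beta_3\ge\beta_4$. In $Y^h$, agent $h$ gets $P'$, the other two non-cutters get their favorites among the quarters other than $P$, and agent $1$ gets the last quarter. Properties (P1)--(P3) follow at once.

In type 2, define $Y^h$ as follows. Agent $h$ gets $P'$. Of the other two non-cutters, the one who comes later in the order of the trim of $Q$ gets $Q'$. She is middle or top, so she values $Q'$ at $\mu_i$. The other is low or middle, so she has $\mu_i=\sigma_i\ge v_i(Q')$, and she takes her better spare quarter. Agent $1$ gets the other spare quarter. Since $i$ values each spare quarter at most at $\sigma_i=\mu_i-\delta_i$, (P2) holds. The choice of $P$ gives (P1).

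For (P3), let agent $4$ be the low agent in the trim of $P$, so that $\beta_4\le0$. The top agent $e$ and the middle agent $m$ of that trim satisfy $\beta_e\ge-\delta_e$ and $\beta_m=-\delta_m$. If $\beta_e\ge0$, call them $2$ and $3$, respectively. Otherwise $\delta_e>0$. Only the top agent in the trim of $Q$ can have $\delta_i>0$, so $\beta_m=-\delta_m=0$. We then call $m$ agent $2$ and $e$ agent $3$.

The cost is at most $3+6=9$ cuts and $9+4+2=15$ evaluations, and all agents know $T$.
\end{proof}

\section{The \Transfer{} Protocol}\label{sec:transfer}

The protocol begins with agent $1$ quartering $T$. In this section, ``quarter'' always means a quarter of $T$. We first explain how pieces of $T$ are combined with the base, and then give three routines that reach a star from suitable positions. The protocol itself, in Section~\ref{sec:cases}, steers every instance to one of these positions.

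\subsection{Extending the Base}

An \emph{extension} consists of a \emph{holder} $h\in\{2,3,4\}$ and disjoint pieces $G_1,\dots,G_4\subseteq T$, where $G_1$ is a quarter and each $G_j$ with $j\notin\{1,h\}$ lies inside a quarter. There is no restriction on $G_h$. The extension defines the allocation $X_i=Y^h_i\cup G_i$, with residue $R=T\setminus\bigcup_iG_i$. The \emph{score} of a non-cutter $i$ is
\[
s_i=v_i(X_i)-\mu_i=\begin{cases}v_i(G_i)+\beta_i&\text{if } i=h,\\ v_i(G_i)&\text{otherwise.}\end{cases}
\]
The extension is \emph{valid} if every non-cutter $i$ satisfies the following conditions.
\begin{enumerate}[label=(V\arabic*),itemsep=1pt]
\item $s_i\ge v_i(G_h)+\beta_i$.
\item $s_i\ge v_i(G_j)$ for all $j\notin\{1,h,i\}$. If $i\ne h$, it suffices that $s_i\ge v_i(G_j)-\delta_i$.
\item $s_i\ge v_i(G_1)-\delta_i$.
\end{enumerate}
It is \emph{successful} if, in addition, $G_w\cup R$ lies inside a quarter for some $w\notin\{1,h\}$.

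\begin{lemma}\label{lem:extend}
A valid extension gives an envy-free allocation. A successful extension also gives an out-star at agent $1$.
\end{lemma}

\begin{proof}
By (P2) and (V1)--(V3), no non-cutter is envious. Let $t=v_1(T)$, so that $v_1(X_1)=\frac14+\frac t4$. By (P1), agent $1$ does not envy any $j\ne h$. Since $G_h\cup R\subseteq T\setminus G_1$,
\[
v_1(X_h\cup R)\le\Bigl(\frac14-\frac t2\Bigr)+\frac{3t}4=v_1(X_1),
\]
so she dominates $h$. If $G_w\cup R$ lies inside a quarter, then $v_1(X_w\cup R)\le\frac14+\frac t4$, so she dominates $w$ too.
\end{proof}

In every successful extension below, $R$ is the part of one quarter between two points known to the non-cutters. The gaps of $R$ are then gaps of $T$, which agent $1$ knows. Hence the allocation is ready.

\subsection{One Trimmed Quarter}

\begin{lemma}\label{lem:single}
Let $H_1,\dots,H_4$ come from four different quarters. Suppose that $H_w$, for some non-cutter $w$, is a suffix of a quarter $U$ and is known to the non-cutters, while the other three pieces are whole quarters. Suppose also that $v_i(H_i)\ge v_i(H_j)$ for every non-cutter $i$ and every $j$, and that $v_r(H_w)=v_r(H_r)$ for some non-cutter $r\ne w$. Then we can reach a ready allocation, either with an out-star using at most $2$ cuts and $2$ evaluations, or with an in-star using one evaluation.
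\end{lemma}

\begin{proof}
Let $R_0=U\setminus H_w$ and $t_i=v_i(H_i)-v_i(H_1)-\beta_i$. By (P3), $t_3,t_4\ge0$.

Suppose that $t_i\le v_i(R_0)$ for some $i$. Apply Lemma~\ref{lem:auction} to obtain a prefix $E$ of $R_0$, and let the winner be the holder $h$. She gives up $H_h$ and receives $H_1\cup E$. If $h=w$, agent $r$ gives up $H_r$ and takes $H_w$. In either case one whole quarter has been given up, and agent $1$ takes it. The other agents keep their pieces. Every non-cutter now has $s_i\ge v_i(H_i)$, which gives (V2) and (V3). For $i\ne h$, (V1) follows from $v_i(E)\le t_i$. The piece $H_w$ belongs to a non-cutter other than $h$, and the residue lies in $U$. So the extension is successful.

Otherwise $t_i>v_i(R_0)$ for all $i$. Take $h=2$ and $G_i=H_i$. This is valid by (P3), and its residue is $R_0$. For $i\in\{2,3\}$ we have $\beta_i\ge-\delta_i$, so
\[
s_i\ge v_i(H_i)>v_i(H_1)-\delta_i+v_i(R_0).
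\]
By (P2), agents $2$ and $3$ both dominate agent $1$. One evaluation lets agent $1$ learn $R_0$.
\end{proof}

\subsection{Two Contested Quarters}

Assume that the quartering has type 2. Let $U$ and $V$ be the first and second contested quarters, and let $a_i$ be $i$'s value for her better spare quarter. Recall that
\begin{equation}\label{eq:contested}
\text{two non-cutters have $U$ as their favorite, and two have $v_i(V)\ge a_i$.}
\end{equation}

Given a point $p$ of $V$, a suffix $U'$ of $U$, and a prefix $E$ of $U$ disjoint from $U'$, we offer the non-cutters three \emph{options}. Two of them are the pieces $U'$ and $V^{>p}$. The third is the \emph{sink}. The agent who takes the sink becomes the holder, and receives her better spare quarter together with $V^{<p}\cup E$. Agent $1$ gets the other spare quarter. Put
\[
x_i(p)=\beta_i+a_i+v_i(V^{<p}),\qquad y_i(p)=v_i(V^{>p}).
\]
The options are worth $v_i(U')$, $y_i(p)$ and $x_i(p)+v_i(E)$ to agent $i$. We take $E=\emptyset$ unless stated otherwise. As $p$ moves right, $x_i$ weakly increases, $y_i$ weakly decreases, and their sum stays constant.

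\begin{lemma}\label{lem:options}
If the non-cutters take different options, each takes one that is worth the most to her, and agent $4$'s option is worth at least $a_4$ to her, then the extension is successful.
\end{lemma}

\begin{proof}
Each score is the value of the option taken, and $v_i(G_h)+\beta_i\le x_i(p)+v_i(E)$. This gives (V1) and (V2). We have $s_4\ge a_4$ by assumption, and $s_i\ge x_i(p)\ge a_i-\delta_i$ for $i\in\{2,3\}$ by (P3). This gives (V3). The residue lies in $U$, and $U'$ does not go to the holder.
\end{proof}

The next routine fixes the sink and $V^{>p}$, and then auctions $U$.

\begin{lemma}\label{lem:split}
Let the non-cutters know $p$, and put $\ell_i=\max\{x_i(p),y_i(p)\}$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $\ell_4\ge a_4$;
\item at least two non-cutters have $x_i(p)\ge y_i(p)$;
\item at least two non-cutters have $y_i(p)\ge x_i(p)$, or $V^{<p}=\emptyset$.
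\end{enumerate}
Then at most $2$ cuts and $2$ evaluations give a successful extension.
\end{lemma}

\begin{proof}
We first show that $v_i(U)\ge\ell_i$ for some $i$. If two agents have $y_i(p)\ge x_i(p)$, then by \eqref{eq:contested} one of them has $U$ as her favorite, and for her $v_i(U)\ge v_i(V)\ge\ell_i$. If $V^{<p}=\emptyset$, take an agent $i\ne2$ whose favorite is $U$. Then $x_i(p)\le a_i$, so again $v_i(U)\ge\ell_i$.

Apply Lemma~\ref{lem:auction} with targets $\ell_i$ to obtain a suffix $U'$ of $U$, and give it to the winner $w$. By (b), the other two non-cutters do not both have $y_i(p)>x_i(p)$. Unless they both have $x_i(p)>y_i(p)$, we can therefore assign them the sink and $V^{>p}$ so that each gets value $\ell_i$. Lemma~\ref{lem:options} then applies.

Suppose that both have $x_i(p)>y_i(p)$. By (c), $V^{<p}=\emptyset$, so both have $\beta_i+a_i>v_i(V)$. For $i\ne2$ this implies $v_i(V)<a_i$, which by \eqref{eq:contested} holds for at most one agent. Hence the two are agent $2$ and an agent $j$ with $v_j(V)<a_j$, while $v_i(V)\ge a_i$ for $i\in\{2,w\}$. Take $h=2$, $G_2=V$ and $G_w=U'$. Give $j$ her better spare quarter and agent $1$ the other one. Then
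\[
s_2=\beta_2+v_2(V)\ge\ell_2\ge a_2,\qquad s_j=a_j\ge\ell_j\ge v_j(V),\qquad s_w\ge\ell_w\ge v_w(V)\ge a_w .
\]
Since $v_i(U')\le\ell_i$ for $i\in\{2,j\}$ and $\beta_j,\beta_w\le0$, the extension is valid. It is successful because $U'\cup R=U$.
\end{proof}

The last routine fixes $U'$ and $V^{>p}$, and then auctions the sink.

\begin{lemma}\label{lem:topup}
Let the non-cutters know $p$ and a suffix $U'$ of $U$, and put $m_i=\max\{v_i(U'),y_i(p)\}$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $m_4=a_4$;
\item at least two non-cutters have $v_i(U')=m_i$, and at least two have $y_i(p)=m_i$;
\item at most one non-cutter has $x_i(p)>m_i$.
\end{enumerate}
Then at most $2$ cuts and $2$ evaluations give a ready allocation with an out-star.
\end{lemma}

\begin{proof}
Any two non-cutters can be assigned $U'$ and $V^{>p}$ so that each gets value $m_i$. Indeed, by (b) each of these pieces is best for one of the two agents, and each agent has a best piece. Let $R_0=U\setminus U'$ and $t_i=m_i-x_i(p)$. By (c), at most one $t_i$ is negative.

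If $t_i\le v_i(R_0)$ for some $i$, apply Lemma~\ref{lem:auction} to obtain a prefix $E$ of $R_0$. The winner takes the sink, and the other two take $U'$ and $V^{>p}$ as above. Lemma~\ref{lem:options} applies.

Otherwise $m_i>x_i(p)+v_i(R_0)$ for all $i$, and we do not use the sink. Take $h=2$, and assign $U'$ and $V^{>p}$ to agents $2$ and $3$ as above. Give agent $4$ her better spare quarter and agent $1$ the other one. The residue is $R=V^{<p}\cup R_0$, and the scores satisfy
\[
s_2=m_2+\beta_2\ge m_2>a_2+v_2(R),\qquad s_3=m_3>x_3(p)\ge a_3-\delta_3,\qquad s_4=a_4=m_4 .
\]
As $\beta_3,\beta_4\le0$, the extension is valid. Here we use the weaker form of (V2) for $i=3$ and $j=4$. By the inequality for $s_2$ and by (P2), agent $2$ dominates agents $1$ and $4$. The non-cutters know $R$, and agent $1$ learns it with two evaluations.
\end{proof}

\subsection{The Protocol}\label{sec:cases}

The following proof specifies \Transfer{}. Every case distinction in it depends only on values that are already known when it is made.

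\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Agent $1$ quarters $T$.

\smallskip
\noindent\textbf{Type 0.} The non-cutters take their favorites, agent $1$ takes the last quarter, and $h=2$. This extension is valid by (P3), and the allocation is complete.

\smallskip
\noindent\textbf{Type 1.} Perform a median trim of the contested quarter $U$, where each target is the value of the agent's favorite among the other three quarters. The top agent $w$ gets the trimmed piece, the other two non-cutters get those favorites, and agent $1$ gets the last quarter. Apply Lemma~\ref{lem:single}, with the middle agent as $r$.

\smallskip
\noindent\textbf{Type 2.} Let $b_i=\frac12(\beta_i+a_i+v_i(V))$, which is the average of $x_i(p)$ and $y_i(p)$ for every $p$. Agent $i$'s \emph{balance mark} is her mark on $V$ at value $b_i$. She has $x_i=y_i$ at this mark, $y_i\ge x_i$ to its left, and $x_i\ge y_i$ to its right. There are two degenerate situations. If $b_i>v_i(V)$, then $x_i>y_i$ everywhere; we put her mark at the left end of $V$ and order it before all genuine marks. If $b_i<0$, then $y_i>x_i$ everywhere; we put her mark at the right end and order it last.

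\smallskip
\noindent\emph{Case A: $b_4\ge a_4$.}
All three non-cutters make their balance marks. Let $p$ be the middle one, which the other two learn. Since $b_2,b_4\ge0$, the first two agents in the order have $x_i(p)\ge y_i(p)$. Unless $p$ is the left end of $V$, the last two have $y_i(p)\ge x_i(p)$. Also $\max\{x_4(p),y_4(p)\}\ge b_4\ge a_4$. Apply Lemma~\ref{lem:split}.

\smallskip
\noindent\emph{Case B: $b_4<a_4$,} that is, $\beta_4+v_4(V)<a_4$.
Agent $4$ marks $U$ and $V$ at value $a_4$. If one of them is worth less than $a_4$ to her, we use its left end instead, at no cost. Let $U_0$ be the resulting suffix of $U$, and let $p_0$ be the resulting point of $V$. Agents $2$ and $3$ learn the new points. We record three facts.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Either $v_4(U_0)=a_4$, or else $v_4(U_0)<a_4$, $U_0=U$, and $U$ is the favorite of both $2$ and $3$.
\item Either $y_4(p_0)=a_4$, or else $v_4(V)<a_4$, $V^{>p_0}=V$, and $v_i(V)\ge a_i$ for $i\in\{2,3\}$.
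\item $x_4(p_0)\le a_4$.
\end{enumerate}
The first two follow from \eqref{eq:contested}. For the third, $x_4(p_0)$ equals $\beta_4+v_4(V)$ in the first alternative of (ii), and $\beta_4+a_4$ in the second. We now take the first of the following subcases that applies.

\smallskip
\noindent\emph{Case B1: $x_i(p_0)>y_i(p_0)$ for both $i\in\{2,3\}$.}
The second alternative of (ii) would give $y_3(p_0)\ge a_3\ge x_3(p_0)$, so $y_4(p_0)=a_4$. Agents $2$ and $3$ make their balance marks, which lie weakly to the left of $p_0$. Let $p$ be the rightmost of the two, which the other non-cutters learn. Both $2$ and $3$ have $x_i(p)\ge y_i(p)$, and one of them has equality unless $p$ is the left end of $V$. Moreover, $y_4(p)\ge a_4\ge x_4(p)$. Apply Lemma~\ref{lem:split}.

\smallskip
\noindent\emph{Case B2: $y_i(p_0)>v_i(U_0)$ for both $i\in\{2,3\}$.}
By (i), $v_4(U_0)=a_4$. If one of $2$ and $3$ has $x_i(p_0)\ge y_i(p_0)$, then, since B1 fails, they can be assigned the sink and $V^{>p_0}$ so that each gets a best option. Agent $4$ takes $U_0$, and Lemma~\ref{lem:options} applies by (ii) and (iii).

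Otherwise, both have $y_i(p_0)>\max\{v_i(U_0),b_i\}$. Each of them marks $V$ at value $\max\{v_i(U_0),b_i\}$, which is to the right of $p_0$. Let $p$ be the leftmost of the two marks, made by agent $g$, and let the other non-cutters learn it. Then $y_4(p)\le a_4$, and
\[
y_i(p)\ge\max\{v_i(U_0),\,x_i(p)\}\qquad\text{for } i\in\{2,3\}.
\]
For $i=g$, either $y_g(p)=v_g(U_0)$ or $y_g(p)=x_g(p)$.
\begin{itemize}[itemsep=1pt]
\item If $y_g(p)=v_g(U_0)$, apply Lemma~\ref{lem:topup} with $U'=U_0$. Here $U_0$ attains $m_i$ for $g$ and $4$, and $V^{>p}$ attains it for $2$ and $3$. Only agent $4$ can have $x_i(p)>m_i$.
\item If $y_g(p)=x_g(p)$ and $x_4(p)\le a_4$, then $g$ takes the sink, agent $4$ takes $U_0$, and the third non-cutter takes $V^{>p}$. Lemma~\ref{lem:options} applies.
\item If $y_g(p)=x_g(p)$ and $x_4(p)>a_4$, then $g$ and $4$ have $x_i(p)\ge y_i(p)$, while $2$ and $3$ have $y_i(p)\ge x_i(p)$. Apply Lemma~\ref{lem:split}.
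\end{itemize}

\noindent\emph{Case B3: $v_i(U_0)\ge y_i(p_0)$ for some $i\in\{2,3\}$.}
If the inequality is strict for both agents, each marks $U$ at value $y_i(p_0)$. Let $U'\subseteq U_0$ be the suffix at the leftmost of these two marks, which the other non-cutters learn. Otherwise put $U'=U_0$. In both situations $v_4(U')\le a_4$, and we can name agents $2$ and $3$ as $w$ and $w'$ so that
\begin{equation}\label{eq:B3}
v_w(U')\ge y_w(p_0),\qquad y_{w'}(p_0)\ge v_{w'}(U'),
\end{equation}
and so that either the second inequality is an equality or $v_4(U')=a_4$. If we trimmed, take $w'$ to be the agent whose mark was used. If we did not, one of the two weakly prefers $U_0$ and the other weakly prefers $V^{>p_0}$, and the last claim follows from (i).

If $y_4(p_0)=a_4$, apply Lemma~\ref{lem:topup} with $p=p_0$. Here $V^{>p_0}$ attains $m_i$ for $w'$ and $4$, and $U'$ attains it for $w$ and for one of $w'$ and $4$. Condition (c) follows from (iii) and the failure of B1.

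Otherwise the second alternative of (ii) holds. Put $H_w=U'$ and $H_{w'}=V$, let $H_4$ be agent $4$'s better spare quarter, and let $H_1$ be the other one. By (ii) and \eqref{eq:B3}, every non-cutter weakly prefers her own piece to the others. One of $w'$ and $4$ is indifferent between her piece and $U'$. Apply Lemma~\ref{lem:single}.

\smallskip
\noindent\textbf{Counting queries.}
The table bounds the cost of each branch after the quartering, as a pair (cuts, evaluations).
\begin{center}
\begin{tabular}{lcccc}
\hline
Branch & Agent $4$'s marks & Further marks & Final lemma & Total\\
\hline
Type 1, out-star & -- & $(3,2)$ & $(2,2)$ & $(5,4)$\\
Type 1, in-star & -- & $(3,2)$ & $(0,1)$ & $(3,3)$\\
Case A & -- & $(3,2)$ & $(2,2)$ & $(5,4)$\\
Case B, out-star & $(2,4)$ & $(2,2)$ & $(2,2)$ & $(6,8)$\\
Case B, in-star & $(1,2)$ & $(2,2)$ & $(0,1)$ & $(3,5)$\\
\hline
\end{tabular}
\end{center}
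An in-star arises only from Lemma~\ref{lem:single}, and in Case B that lemma is used only when agent $4$ has made no mark on $V$. Adding $3$ cuts and $9$ evaluations for the quartering gives the stated bounds.
\end{proof}

\section{The \Finish{} Protocol}\label{sec:finish}

Consider a ready allocation with residue $R$ and a star at $A$. Let $B$ and $C$ be the other two agents of the star, and let $D$ be the fourth agent.

In a \emph{round} on a piece $S$, agent $D$ divides $S$ from left to right into four quarters of equal value to her, and $B$ and $C$ learn the three new points. If the star is an in-star, $A$ also learns them and takes her favorite quarter at once. The quarters not yet taken are \emph{available}. Below, the favorites of $B$ and $C$ are always chosen among the available quarters.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\Finish{}
\begin{enumerate}[itemsep=2pt,topsep=3pt,leftmargin=*]
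\item Hold a round on $R$. If $B$ and $C$ have different favorites, they take them; go to step 5.
\item Let $F$ be their common favorite, and let $F_B,F_C$ be their second favorites. Each $i\in\{B,C\}$ marks $F$ at value $v_i(F_i)$. Name the two agents so that $C$'s mark is the leftmost, and let $F'$ be the suffix at that mark. Agents $B$ and $D$ learn this point, and so does $A$ if the star is an in-star.
\item Hold a round on $F\setminus F'$. If $B$ and $C$ have different favorites, they take them, $B$ also takes $F'$, and $C$ also takes $F_C$; go to step 5.
\item Let $J$ be their common favorite, and let $J_B,J_C$ be their second favorites. Agent $C$ cuts $J$ into $J'$ and $J''$ with $v_C(J'')=\frac12(v_C(J)+v_C(J_C))$, and $B$ learns the new point. For $i\in\{B,C\}$ put
\[
L_i=F'\cup J_i\cup J',\qquad M_i=F_i\cup J''.
\]
If $v_B(L_B)\ge v_B(M_B)$, then $B$ takes $L_B$ and $C$ takes $M_C$. Otherwise $B$ takes $M_B$ and $C$ takes $L_C$.
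\item If the star is an out-star, two quarters of each round remain, and $A$ takes the better of each pair. Agent $D$ takes the last quarter of each round.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:finish}]
The steps allocate all of $R$. Call an agent's part of $R$ her \emph{share}. The starting allocation is envy-free, so it suffices to show that each agent weakly prefers her share to that of every agent she does not dominate.

Every share is contained in a union of one quarter from each round. For $L_i$ this holds because $L_i\subseteq F$. Agent $D$ gets a whole quarter in each round, so she envies no share. With an in-star, $A$ gets her favorite quarter in each round, so the same is true of her. With an out-star, $A$ dominates $B$ and $C$, and she chooses before $D$.

It remains to consider $B$ and $C$. With an in-star they dominate $A$. In either case, then, they need only compare their shares with each other's and with shares made of the available quarters left for step 5. If they take their favorites in step 1, we are done. After step 2 we have
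\[
v_B(F')\ge v_B(F_B),\qquad v_C(F')=v_C(F_C).
\]
If they take their favorites in step 3, then in each round each of them gets a piece that she values at least as much as the other's piece and the leftover quarters.

Suppose that step 4 is reached. The choice of $J''$ gives $v_C(L_C)=v_C(M_C)$. Hence each $i\in\{B,C\}$ receives a share of value $\max\{v_i(L_i),v_i(M_i)\}$. If $j$ is the other agent of the two, then $v_i(F_j)\le v_i(F_i)$ and $v_i(J_j)\le v_i(J_i)$. So $v_i(L_j)\le v_i(L_i)$ and $v_i(M_j)\le v_i(M_i)$, and $i$ does not envy $j$. A share formed in step 5 consists of an available quarter other than $F$ and an available quarter other than $J$. It is therefore worth at most $v_i(F_i)+v_i(J_i)\le v_i(L_i)$ to agent $i$.

\smallskip
\noindent\textbf{Counting queries.}
There are at most $3+2+3+1=9$ cuts. Agents $B$, $C$ and $D$ answer at most $6+2+6+1=15$ evaluations. With an in-star, $A$ answers at most $3+1+3=7$ more. With an out-star, she needs the values of at most four quarters. Each of these has the form $R\cap[p,q]$, so its value is $v_A([p,q])$ minus the known values of the gaps of $R$ inside $[p,q]$. This takes one evaluation per quarter. The totals are $22$ and $19$, respectively.
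\end{proof}

\section{A Lower Bound}\label{sec:lower}

For comparison, we record what a standard dimension count gives for four agents. The argument is in the spirit of Procaccia's quadratic bound \cite{Pro09}, and we claim no novelty for it.

\begin{proposition}
Every deterministic protocol that always finds a complete envy-free allocation for four agents makes at least $12$ queries on some instance.
\end{proposition}

\begin{proof}
Answer all queries according to length. Each piece $X_j$ of the output then has length $\frac14$. Suppose that agent $i$ answered at most two queries. Subdivide the cake at all points that occur in the queries, the answers and the output, and consider positive densities that are constant on each cell. Agent $i$'s answers and the normalization impose at most three linear equations on her density, while the four linear forms $v_i(X_j)$ are independent. Hence some direction of perturbation preserves the equations and changes the values $v_i(X_j)$ at rates $d_j$ that are not all zero. These rates sum to zero, so $d_j\ne d_i$ for some $j$. A small perturbation of the appropriate sign makes $i$ envy $j$ without changing any answer, a contradiction. So each agent answers at least three queries.
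\end{proof}

The optimal number of queries for four agents thus lies between $12$ and $78$. Its exact value remains open.

\end{document}
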